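\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\ }}{\mbox{\,$\blacksquare$}\medskip\par}

\newcommand{\Pb}{\bar{P}}
\newcommand{\Eb}{\bar{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{An Elementary Proof of the Optimality of Two-Dimensional Directional Water-Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-0.7in}

\begin{abstract}
In the energy harvesting Gaussian two-way channel with energy cooperation, one user can pass part of its energy to the other. Gurakan, Ozel, Yang and Ulukus derived from the KKT conditions that a {\it two-dimensional directional water-filling algorithm} achieves the boundary of the capacity region of this channel. In this paper, we prove this result without Lagrange multipliers or duality. We show that the water in an optimal policy is at rest, and that there is only one way to distribute the water so that it is at rest. The second fact follows from conservation of water and a single chain of inequalities. The proof holds for all energy arrival profiles and all positive weights, including those for which some optimal powers are zero. It also shows that the outcome does not depend on the order in which the taps are opened, and that finitely many flows suffice to reach it.
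\end{abstract}

\section{Introduction}

An energy harvesting transmitter can save energy for later, but it cannot spend energy that is yet to arrive. For a single user, the best offline policy under this constraint is found in \cite{yang12}, and its extension to fading channels is described in \cite{ozel11} as directional water-filling, in which water flows only towards later slots. Gurakan, Ozel, Yang and Ulukus \cite{gurakan13} add a second direction of flow by letting one user transfer energy to another. Their central result is that the resulting two-dimensional directional water-filling algorithm achieves the boundary of the capacity region of the Gaussian two-way channel. This is the result that we prove here. We do not revisit their separate results on relay and multiple access channels.

The existing derivations go through the KKT conditions. In \cite{gurakan13}, a Lagrangian with three families of multipliers is formed under the assumption that all powers are positive. The water levels are defined through sums of these multipliers, and the algorithm is read off from the stationarity and slackness conditions. Reference \cite{tutuncuoglu15} maximizes the sum-throughput in a wider model, which allows transfers in both directions. It reduces the problem to procrastinating policies, solves a transfer problem in each slot, and then combines the KKT conditions with the convergence of alternating maximization. Reference \cite{gurakan15} uses metered energy links in general networks, and identifies the limit of its iterations through the KKT conditions as well.

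In this paper, we argue directly with the water. We call a state {\it balanced} if no water can run to a lower level. An optimal policy is balanced, since water that runs downhill increases the throughput. We then compare a balanced state with any state in which the water is distributed differently, and exhibit a downhill route in the latter. Hence all balanced states have the same powers, and these must be the optimal ones. There are no multipliers to construct, and zero powers need no separate treatment in this argument.

The ideas that we use come from network flow theory. Following a path in the difference of two flows is the classical flow decomposition argument \cite{ford62}, and optimality in the absence of improving paths is a standard criterion for flows with convex costs \cite{rockafellar84}. The work closest in spirit to ours is that of Hajek \cite{hajek90}, where balanced assignments of load are shown to minimize separable convex costs; see also \cite{megiddo74,fujishige80} on lexicographically optimal flows and bases. Our contribution is to use these ideas to obtain a short and complete proof of the result of \cite{gurakan13}. No result of the cited papers is assumed.

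\section{Two-Way Channel Model with Energy Transfer}
\label{model}

In this section, we recall the model of \cite[Section IV]{gurakan13}. There are $T$ slots of unit length. In slot $i$, users 1 and 2 harvest energies $E_i\geq 0$ and $\Eb_i\geq 0$, and transmit with powers $P_i\geq 0$ and $\Pb_i\geq 0$. User 1 also gives up an energy $\delta_i\geq 0$, of which user 2 receives $\alpha\delta_i$. We take $0<\alpha\leq 1$, and comment on the trivial case $\alpha=0$ at the end of Section~\ref{mainproof}. A policy $(\boldsymbol{\delta},\mathbf{P},\bar{\mathbf{P}})$ is {\it feasible} if neither battery is ever overdrawn:
\begin{align}
\sum_{i=1}^k (E_i-\delta_i-P_i)\geq 0, \qquad \sum_{i=1}^k (\Eb_i+\alpha\delta_i-\Pb_i)\geq 0, \qquad k=1,\ldots,T \label{feas}
\end{align}
The further constraint $\sum_{i\leq k}\delta_i\leq\sum_{i\leq k}E_i$ listed in \cite{gurakan13} is implied by (\ref{feas}). The throughputs of a policy, in nats, are
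\begin{align}
R_1=\sum_{i=1}^T \frac{1}{2}\log(1+P_i), \qquad R_2=\sum_{i=1}^T \frac{1}{2}\log(1+\Pb_i)
\end{align}
The capacity region $\C$ is the union of the rectangles $[0,R_1]\times[0,R_2]$ over all feasible policies. By its {\it boundary} we mean the set of points of $\C$ that no other point of $\C$ dominates in both coordinates. Every point of $\C$ is dominated by a boundary point, so the boundary determines the region.

\section{Achieving the Boundary of the Capacity Region}

In this section, we describe the algorithm and prove its optimality. We begin with the shape of the region, which is established in the same way as in \cite{gurakan13}.

\begin{lemma}
\label{convex}
The region $\C$ is convex.
\end{lemma}
\begin{Proof}
Since (\ref{feas}) is linear, a convex combination of two feasible policies is feasible. Since the logarithm is concave, its throughputs are at least the same combination of their throughputs.
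\end{Proof}

This leads us to the following problem, for weights $\theta_1,\theta_2>0$:
\begin{align}
\max_{\boldsymbol{\delta},\,\mathbf{P},\,\bar{\mathbf{P}}} \quad U=\theta_1R_1+\theta_2R_2 \qquad \mbox{s.t.} \quad (\ref{feas}) \label{prob}
\end{align}

\subsection{The Water-Filling Algorithm}
\label{algorithm}

There is one {\it cell} for each user and slot. The $2T$ cells are joined by $3T-2$ one-way {\it taps}:
\begin{align*}
\begin{array}{ccccccc}
(1,1) & \rightarrow & (1,2) & \rightarrow & \cdots & \rightarrow & (1,T)\\
\downarrow & & \downarrow & & & & \downarrow\\
(2,1) & \rightarrow & (2,2) & \rightarrow & \cdots & \rightarrow & (2,T)
\end{array}
\end{align*}
As in \cite{gurakan13}, we divide the energies of user 2 by $\alpha$, so that no water is lost in a transfer. The initial water $e_v$, the current water $x_v$ and the {\it level} $\nu_v$ of a cell $v$ are
\begin{align}
e_v&=E_i, & x_v&=P_i, & \nu_v&=\frac{1+P_i}{\theta_1}, & &\mbox{for } v=(1,i) \label{row1}\\
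e_v&=\frac{\Eb_i}{\alpha}, & x_v&=\frac{\Pb_i}{\alpha}, & \nu_v&=\frac{1+\Pb_i}{\alpha\theta_2}, & &\mbox{for } v=(2,i) \label{row2}
\end{align}
Thus, $\nu_v$ is a strictly increasing function of $x_v$ alone, $U$ depends only on the vector $x$, and
\begin{align}
\frac{\partial U}{\partial x_v}=\frac{1}{2\nu_v} \label{deriv}
\end{align}
A cell is {\it wet} if $x_v>0$, and {\it dry} otherwise.

Each tap $t$ has a meter, whose reading $m_t\geq 0$ is the net amount of water that has passed through it. A closed tap reads zero. A {\it state} is a vector $m$ of readings for which
\begin{align}
x_v=e_v+\sum_{t \text{ into } v}m_t-\sum_{t \text{ out of } v}m_t\geq 0, \qquad \forall v \label{conserve}
\end{align}
Every state holds the same total amount of water, $M=\sum_v e_v$.

Let $\delta_i$ be the reading of the $i$th down tap, and sum (\ref{conserve}) over the first $k$ cells of each row. For $k<T$, the two sums in (\ref{feas}) are then the readings of the two $k$th right taps, the second one multiplied by $\alpha$. For $k=T$, they are zero. Therefore, with all taps open, the states are exactly the feasible policies that end with empty batteries. Any other feasible policy is strictly improved by spending its leftover energy in slot $T$, so (\ref{prob}) is the problem of maximizing $U$ over the states. Since all readings are at most $M$, the states form a non-empty compact set, whichever taps are open.

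Water may cross an open tap forward, and it may cross backward if the reading is positive. A {\it route} is a path of such crossings that repeats no cell. A {\it move} sends an amount $\epsilon>0$ along a route from a wet cell $v$ to a cell $u$. It adds $\epsilon$ to the readings of the taps crossed forward and subtracts $\epsilon$ from those crossed backward, so that only $x_v$ and $x_u$ change among the contents. The amount $\epsilon$ may not exceed $x_v$ or any reading crossed backward. The move is {\it downhill} if $\nu_v\geq\nu_u$ still holds after it. A state is {\it balanced} if it admits no downhill move, that is, if
\begin{align}
\nu_v\leq\nu_u \quad \mbox{whenever $v$ is wet and there is a route from $v$ to $u$} \label{bal}
\end{align}

The algorithm of \cite[Section V-A]{gurakan13} starts with all taps closed. It opens the right taps, and then opens the down taps from slot $T$ back to slot $1$. After each opening, it lets the water flow until the state is balanced. The balance condition in \cite{gurakan13} is stated tap by tap: the level does not drop across an open tap, and it is equal on both sides of a tap with a positive reading. Under that condition the level never drops along a route, so (\ref{bal}) holds. The two conditions are the same when all cells are wet, and (\ref{bal}) remains attainable when some are dry. We can now state the result.

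\begin{theorem}
\label{main}
The following hold for all energy arrival profiles.
\begin{enumerate}
\item[(a)] For $\theta_1,\theta_2>0$, the solutions of (\ref{prob}) are exactly the balanced states with all taps open, and they all have the same powers. In particular, the output of the algorithm is optimal, in whatever order the taps are opened.
\item[(b)] For any set of open taps, a balanced state can be reached from any state by at most $5T-2$ downhill moves. In particular, every stage of the algorithm can be completed.
\item[(c)] As $\theta_1,\theta_2$ range over the positive numbers, the throughput pairs produced by the algorithm are exactly the boundary points of $\C$.
\end{enumerate}
\end{theorem}

\subsection{Properties of Balanced States}

In the next two lemmas, the set of open taps is fixed but arbitrary. We first note that the water is at rest in an optimal state.

\begin{lemma}
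\label{necessary}
A state that maximizes $U$ is balanced.
\end{lemma}
\begin{Proof}
Suppose that a route leads from a wet cell $v$ to a cell $u$ with $\nu_u<\nu_v$. By (\ref{deriv}), a small move along it increases $U$, at the rate $\frac{1}{2\nu_u}-\frac{1}{2\nu_v}>0$.
\end{Proof}

Next, we show that only one distribution of the water is at rest. This is the key step. Starred symbols refer to the state $m^*$.

\begin{lemma}
\label{unique}
If $m^*$ is balanced, then no state $m$ with $x\neq x^*$ is balanced.
\end{lemma}
\begin{Proof}
Draw an arrow along each tap with $m^*_t>m_t$, and against each tap with $m^*_t<m_t$. Sending $|m^*_t-m_t|$ along every arrow turns $m$ into $m^*$. The total amount of water does not change, so some cell $v$ loses water, $x^*_v<x_v$. Let $S$ consist of $v$ and all cells that can be reached from $v$ by following arrows. No arrow leaves $S$, so $S$ as a whole loses no water. Hence, some cell $u\in S$ gains water, $x^*_u>x_u$.

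Take a path of arrows from $v$ to $u$ that repeats no cell. It crosses a tap backward only where $m_t>m^*_t\geq 0$, so it is a route in $m$. Its reversal crosses a tap backward only where $m^*_t>m_t\geq 0$, so the reversal is a route in $m^*$. Since $u$ is wet in the balanced state $m^*$, we have $\nu^*_u\leq\nu^*_v$. Therefore,
\begin{align}
\nu_u<\nu^*_u\leq\nu^*_v<\nu_v \label{chain}
\end{align}
Since $v$ is wet in $m$, the route from $v$ to $u$ violates (\ref{bal}).
\end{Proof}

Finally, we recover the relation of \cite[Lemma 7]{gurakan13} between the two powers in a slot with energy transfer, in a form that allows user 1 to be silent.

\begin{lemma}
\label{ratio}
In a balanced state, if $\delta_i>0$, then $\nu_{(2,i)}\leq\nu_{(1,i)}$, that is,
\begin{align}
\frac{1+P_i}{1+\Pb_i}\geq\frac{\theta_1}{\alpha\theta_2}
\end{align}
Equality holds if in addition $P_i>0$.
\end{lemma}
\begin{Proof}
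Cell $(2,i)$ receives water, and a dry cell in row 2 passes all that it receives to the right. Hence, there is a first wet cell $(2,j)$ with $j\geq i$, and the right taps between $(2,i)$ and $(2,j)$ have positive readings. This gives a route from $(2,j)$ back to $(1,i)$. As $x_{(2,i)}\leq x_{(2,j)}$, we get $\nu_{(2,i)}\leq\nu_{(2,j)}\leq\nu_{(1,i)}$. If $(1,i)$ is wet, then (\ref{bal}) for the down tap gives the reverse inequality.
\end{Proof}

\subsection{Proof of Theorem~\ref{main}}
\label{mainproof}

{\it Part (a):} By compactness, some state $m^*$ maximizes $U$. Every maximizer is balanced by Lemma~\ref{necessary}. Conversely, every balanced state has $x=x^*$ by Lemma~\ref{unique}, and is therefore a maximizer.

{\it Part (b):} Let $m^*$ maximize $U$ for the given open taps, so that $m^*$ is balanced. While $x\neq x^*$, take the path of arrows from the proof of Lemma~\ref{unique}, and send along it the least of $x_v-x^*_v$, $x^*_u-x_u$, and the amounts $|m^*_t-m_t|$ on the path. The readings and contents that change all approach their starred values without passing them, and at least one reaches its starred value. The move is therefore allowed, and it is downhill by the middle inequality in (\ref{chain}). There are $2T$ contents and $3T-2$ readings, so $x=x^*$ after at most $5T-2$ moves. The state then maximizes $U$, and is balanced by Lemma~\ref{necessary}.

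{\it Part (c):} A maximizer of $U$ with positive weights cannot be dominated, so every output lies on the boundary. Conversely, let $R$ be a boundary point. By Lemma~\ref{convex}, a line separates $\C$ from the open quadrant above and to the right of $R$. Thus, $R$ maximizes $\theta_1R_1+\theta_2R_2$ over $\C$ for some $\theta_1,\theta_2\geq 0$, not both zero. If both are positive, then $R$ is the output for these weights by part (a).

Otherwise, $R$ is the unique boundary point with the largest $R_2$, or the unique one with the largest $R_1$. It remains to attain these two maxima with positive weights. For this, we use (\ref{row1})-(\ref{row2}) and $0\leq x_v\leq M$.
\begin{itemize}
\item If $\theta_1/\theta_2$ is small enough, every level in row 1 exceeds every level in row 2. By (\ref{bal}), row 1 is dry in the output. Hence, the output maximizes $U$ with $R_1=0$, and so it maximizes $R_2$.
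\item If $\theta_1/\theta_2$ is large enough, every level in row 2 exceeds every level in row 1. By Lemma~\ref{ratio}, the output has $\boldsymbol{\delta}=\mathbf{0}$. Being optimal, it maximizes $R_1$ subject to $\sum_{i\leq k}P_i\leq\sum_{i\leq k}E_i$ for all $k$. Every feasible policy obeys these constraints, so the output maximizes $R_1$ over $\C$. \hfill$\blacksquare$
\end{itemize}

When $\alpha=0$, transfers are useless and $\C$ is a rectangle. In this case, we keep the down taps closed and omit the factor $\alpha$ in (\ref{row2}). The proof of part (a) then shows that the balanced states achieve the corner of the rectangle.

We note that Theorem~\ref{main}, like \cite{gurakan13}, leaves open how the water is made to settle. The moves in part (b) show that it can settle, but they are chosen with reference to $m^*$. Appendix~\ref{rule} gives a convergent rule that uses only the current state.

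\section{Numerical Examples}

In this section, we use (\ref{bal}) to check optimality by inspection. We set $\alpha=1$ in both examples.

\subsection{Order of the Tap Openings}

We first consider the example in \cite[Section V-B]{gurakan13}, where $\mathbf{E}=[0,12,0]$, $\bar{\mathbf{E}}=[6,6,0]$ and $\theta_1=\theta_2$. In the state with $\boldsymbol{\delta}=[0,0,2.4]$, $\mathbf{P}=[0,4.8,4.8]$ and $\bar{\mathbf{P}}=[4.8,4.8,4.8]$, all cells except $(1,1)$ are at the same level. No route enters $(1,1)$, because both of its taps point outward and read zero. This state is balanced, and hence optimal.

Two other orders of opening are shown in \cite{gurakan13} to end at suboptimal powers. The first ends at $\bar{\mathbf{P}}=[4,5,5]$, where water can still return from $(2,2)$ to the lower cell $(2,1)$. The second ends at $P_2=4.5$ and $\Pb_2=5$ with $\delta_2=3$, where water can still return from $(2,2)$ to the lower cell $(1,2)$. Both runs therefore stop before they are balanced. If the meters are used, either order leads to the optimum.

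\subsection{Dry Cells}

Next, we let $\mathbf{E}=[2,0]$, $\bar{\mathbf{E}}=[0,0]$, $\theta_1=1$ and $\theta_2=10$. Consider the state with $\boldsymbol{\delta}=\bar{\mathbf{P}}=[0,2]$, in which the levels are $1,1$ in row 1 and $0.1,0.3$ in row 2. No downhill move across a single tap is possible. However, one unit of water can follow the route $(2,2),(1,2),(1,1),(2,1)$ through two dry cells. This gives $\boldsymbol{\delta}=\bar{\mathbf{P}}=[1,1]$, which is balanced, and shows why (\ref{bal}) is stated for routes. At this optimum, $(1+P_i)/(1+\Pb_i)=1/2$ while $\theta_1/(\alpha\theta_2)=1/10$. Thus, the condition $P_i>0$ for equality in Lemma~\ref{ratio} cannot be dropped.

\section{Concluding Remarks}

We gave an elementary proof that two-dimensional directional water-filling achieves the boundary of the capacity region of the Gaussian two-way channel with one-way energy transfer. We showed that optimal states are balanced and that balanced states all have the same powers, so that balance and optimality coincide. Lemmas~\ref{necessary} and \ref{unique} use only that water is conserved and that the marginal throughput of a cell falls strictly as the cell fills. Therefore, parts (a) and (b) of Theorem~\ref{main} also hold for slot-dependent channel gains and for other increasing, strictly concave and differentiable rate functions, with the levels defined by (\ref{deriv}). With lossy transfers in both directions, as in \cite{tutuncuoglu15}, no scaling makes all taps conserve water, and the argument does not apply as it stands.

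\appendices

\section{An Explicit Rule for the Moves}
\label{rule}

This appendix is not needed for Theorem~\ref{main}. Consider the rule that always makes the downhill move that increases $U$ the most. There are finitely many routes. On each route from a wet cell $v$ to a lower cell, the best amount is the least of $x_v$, the readings crossed backward, and the amount that equalizes the two levels. The rule and its analysis follow Weintraub's method for flows with convex costs \cite{weintraub74}.

\begin{lemma}
Fix the open taps, and let $U^*$ be the maximum of $U$. Each move of this rule reduces $U^*-U$ by at least the fraction $1/(5T-2)$, and the powers converge to the maximizing powers.
\end{lemma}
\begin{Proof}
Starting from the current state, the moves in the proof of part (b) gain $U^*-U$ in total, so one of them gains at least $(U^*-U)/(5T-2)$. Along that sequence, every content and reading changes monotonically. Before this particular move, its first cell has only lost water, its last cell has only gained water, and the readings that it crosses backward have only decreased. Hence, the same move is allowed and downhill in the current state, and by (\ref{deriv}) it gains at least as much there. This proves the first claim. It follows that every limit point of the states maximizes $U$. All maximizers have the same powers by Lemmas~\ref{necessary} and \ref{unique}, so the powers converge by compactness.
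\end{Proof}

\begin{thebibliography}{11}

\bibitem{yang12}
J.~Yang and S.~Ulukus, ``Optimal packet scheduling in an energy harvesting communication system,'' {\it IEEE Trans. Commun.}, vol.~60, no.~1, pp.~220--230, 2012.

\bibitem{ozel11}
O.~Ozel, K.~Tutuncuoglu, J.~Yang, S.~Ulukus, and A.~Yener, ``Transmission with energy harvesting nodes in fading wireless channels: Optimal policies,'' {\it IEEE J. Sel. Areas Commun.}, vol.~29, no.~8, pp.~1732--1743, 2011.

\bibitem{gurakan13}
B.~Gurakan, O.~Ozel, J.~Yang, and S.~Ulukus, ``Energy cooperation in energy harvesting communications,'' arXiv:1303.2636, March 2013. Section and lemma numbers refer to this version.

\bibitem{tutuncuoglu15}
K.~Tutuncuoglu and A.~Yener, ``Energy harvesting networks with energy cooperation: Procrastinating policies,'' arXiv:1508.05084, 2015.

\bibitem{gurakan15}
B.~Gurakan, O.~Ozel, and S.~Ulukus, ``Optimal energy and data routing in networks with energy cooperation,'' arXiv:1509.05395, 2015.

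\bibitem{ford62}
L.~R. Ford and D.~R. Fulkerson, {\it Flows in Networks}. Princeton University Press, 1962.

\bibitem{rockafellar84}
R.~T. Rockafellar, {\it Network Flows and Monotropic Optimization}. Wiley, 1984.

\bibitem{hajek90}
B.~Hajek, ``Performance of global load balancing by local adjustment,'' {\it IEEE Trans. Inf. Theory}, vol.~36, no.~6, pp.~1398--1414, 1990.

\bibitem{megiddo74}
N.~Megiddo, ``Optimal flows in networks with multiple sources and sinks,'' {\it Math. Programming}, vol.~7, pp.~97--107, 1974.

\bibitem{fujishige80}
S.~Fujishige, ``Lexicographically optimal base of a polymatroid with respect to a weight vector,'' {\it Math. Oper. Res.}, vol.~5, no.~2, pp.~186--196, 1980.

\bibitem{weintraub74}
A.~Weintraub, ``A primal algorithm to solve network flow problems with convex costs,'' {\it Management Science}, vol.~21, no.~1, pp.~87--97, 1974.

\end{thebibliography}

\end{document}
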